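\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\HI}{\mathcal{H}}
\newcommand{\OI}{\mathcal{O}}
\newcommand{\CI}{\mathcal{C}}
\newcommand{\KI}{\mathcal{K}}
\newcommand{\cha}{\mathbf{1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[On mappings with the same metric tensor]
{On mappings with the same metric tensor and a Liouville theorem for integral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v$ map a connected open set $\Omega\subset\R^n$ into $\R^n$, and suppose $\na u^T\na u=\na v^T\na v$ and $\det\na u=\det\na v$ a.e. Must $u$ and $v$ differ by a rigid motion? Earlier positive answers require a positive Jacobian, together with smoothness or a bound on the dilatation. We remove these requirements. If $u,v\in W^{1,n}$, then countably many rigid motions relate $u$ to $v$ at almost every point where the Jacobian is not zero. If the maps are continuous and $u$ sends no nontrivial continuum to a point, then one rigid motion relates them everywhere. The proof rests on a Liouville theorem for currents: an integral current in $\R^n\times\R^n$ that is tangent to graphs of rotations, with boundary and with multiplicities of either sign, is a countable sum of flat pieces whose boundaries do not cancel. We deduce a Reshetnyak compactness theorem for pairs of sequences.

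The exponent $n$ is sharp, even for incompressible homeomorphisms. Every smooth incompressible motion is a uniform limit of motions by measure preserving homeomorphisms that lie in $W^{1,p}$ for all $p<n$ and whose metric tensor does not change in time.
\end{abstract}
\maketitle

By a classical corollary of Liouville's theorem, a Sobolev map with gradient in $SO(n)$ is affine, and Reshetnyak \cite{res} showed that this conclusion is stable under weak convergence. Maps with gradient in $O(n)$, on the other hand, can fold in a great variety of ways \cite{dmp}. Both facts bear on a basic question of nonlinear elasticity, namely whether the strain determines the deformation. Throughout, $n\geq 2$ and a \emph{rigid motion} is a map $L(x)=Rx+b$ with $R\in SO(n)$.

\medskip
\noindent\textbf{Question.} \emph{Let $\Omega\subset\R^n$ be open and connected, and let $u,v:\Omega\to\R^n$ be Sobolev maps with
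\begin{equation}\label{same}
\na u^T\na u=\na v^T\na v\quad\text{and}\quad\det\na u=\det\na v\quad\text{a.e.\ in }\Omega .
\end{equation}
Is there a rigid motion $L$ with $v=L\circ u$?}
\medskip

Condition (\ref{same}) says exactly that $\na v(x)\in SO(n)\na u(x)$ for a.e.\ $x$. Ciarlet and Mardare \cite{cm} gave a positive answer when $u$ is $C^1$ with $\det\na u>0$ and $v\in W^{1,2}$. Lorent \cite[Theorem 1]{lor1} gave one when $u\in W^{1,n}$, $\det\na u>0$ a.e., and the dilatation $\|\na u\|^n/\det\na u$ lies in $L^1$ for $n=2$, or in some $L^r$ with $r>n-1$ for $n\geq3$. See \cite{lor2,lor3} for further results in the plane. These hypotheses serve to make $u$ locally invertible on a large connected set, where one can study $v\circ u^{-1}$. Lorent also gave a Lipschitz counter example, in which $u$ squeezes a cross section of the domain to a set of codimension two, and he observed that the known counter examples all use such squeezing.

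Our first theorem shows that in $W^{1,n}$ there is no other mechanism. It assumes nothing about the dilatation or the sign of the Jacobian. For a rigid motion $L$ put
\[
E_L:=\{x\in\Omega: v(x)=L(u(x))\}.
\]
A continuous map is \emph{light} if the preimage of every point is totally disconnected.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$ be open and connected, and let $u,v\in W^{1,n}_{loc}(\Omega:\R^n)$ satisfy (\ref{same}).
\begin{itemize}
\item[(i)] There are countably many rigid motions $L_j$ such that the sets $E_{L_j}$ cover almost all of $\{\det\na u\neq0\}$.
\item[(ii)] For every rigid motion $L$ we have $\dv(\cha_{E_L}\cof\na u)=0$ in the sense of distributions.
\item[(iii)] If $u$ and $v$ are continuous and $u$ is light, then $v=L\circ u$ in $\Omega$ for a single rigid motion $L$.
\end{itemize}
\end{theorem}

If $u$ and $\partial E_L$ are smooth, (ii) says that $u$ maps $\Omega\cap\partial E_L$ to a set of zero area. So (ii) is a weak formulation of squeezing. Under the hypotheses of \cite[Theorem 1]{lor1} both maps are continuous \cite{vg} and $u$ is discrete \cite{is,vm}, so that theorem is contained in (iii). Theorem \ref{T1} also applies to maps that are not injective on any open set. The following special case reduces to the corollary of Liouville's theorem when $u$ is the identity.

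\begin{corollary}\label{C1}
Let $u,v:\Omega\to\R^n$ be Lipschitz with $\na u,\na v\in O(n)$ a.e., and suppose $u$ is light. If the sets $\{\det\na u=1\}$ and $\{\det\na v=1\}$ agree up to a null set, then $v=L\circ u$ for a rigid motion $L$.
\end{corollary}

Thus a light folding is determined by the set on which it preserves orientation, even when this set and its complement both meet every ball in positive measure.

In place of $v\circ u^{-1}$, which need not exist, we use the current that $(u,v)$ parametrizes in $\R^n\times\R^n$. Write $\Gamma_F=\{(x,F(x)):x\in\R^n\}$ for the graph of an affine map $F$, and call $\Gamma_L$ a \emph{rigid plane} if $L$ is a rigid motion. Our reference for currents is \cite{fed}. We write $\mu_T$ for the mass measure of $T$.

\begin{theorem}\label{T2}
Let $W\subset\R^n\times\R^n$ be open, and let $T$ be an integer multiplicity rectifiable $n$-current in $W$ such that $T$ and $\partial T$ have locally finite mass. Suppose that at $\mu_T$-a.e.\ point the unoriented tangent plane of $T$ is $\Gamma_R$ for some $R\in SO(n)$. Then $\mu_T$ and $\mu_{\partial T}$ are concentrated on countably many rigid planes, and
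\begin{equation}\label{commute}
\partial(T\res\Gamma)=(\partial T)\res\Gamma\quad\text{for every rigid plane }\Gamma .
\end{equation}
If $\partial T=0$, then $T$ is a locally finite sum of integer multiples of connected components of sets $\Gamma\cap W$, with $\Gamma$ a rigid plane.
\end{theorem}

Two earlier results are close to Theorem \ref{T2}. One is the piecewise rigidity theorem of Chambolle, Giacomini and Ponsiglione \cite{cgp} for $SBV$ maps with gradient in $SO(n)$. Theorem \ref{T2} is a counterpart with arbitrarily many sheets of either orientation. Our proof, unlike theirs, does not use the rigidity estimate of Friesecke, James and M\"uller \cite{fjm}. The other is the theorem that a rectifiable cycle with complex tangent planes is a holomorphic chain. This was proved by King \cite{king} for positive multiplicities, by Harvey and Shiffman \cite{hs} for either sign under a hypothesis on the support, and by Alexander \cite{alex} in general. For $n=2$ graphs of rotations are complex lines, so the case $n=2$, $\partial T=0$ of Theorem \ref{T2} follows from \cite{alex}.

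Next we turn to sequences. Taking $u_k$ to be the identity in the following theorem gives Reshetnyak's compactness theorem.

\begin{theorem}\label{T3}
Let $\Omega\subset\R^n$ be open, connected and bounded. Suppose $u_k\rightharpoonup u$ in $W^{1,n}(\Omega:\R^n)$, $v_k\rightharpoonup v$ in $W^{1,1}(\Omega:\R^n)$, and
\[
\dist(\na v_k,SO(n)\na u_k)\to0\quad\text{in measure}.
\]
Assume that $u$ and $v$ are continuous, which is automatic if $\det\na u>0$ a.e., and that $u$ is light. Then $v=Ru+b$ for some $R\in SO(n)$ and $b\in\R^n$. If in addition
\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\ \sup_k\big|\{|\na u_k|^n>\Lambda\det\na u_k\}\big|=0,
\end{equation}
then $\int_\Omega|\na v_k-R\na u_k|\,dx\to0$.
\end{theorem}

In \cite[Theorem 3]{lor1} the dilatations of the $u_k$ are dominated by one function with the integrability described above. A nonconstant limit $u$ is then discrete and has positive Jacobian a.e.\ \cite{gi,is,vm,km}, so Theorem \ref{T3} applies. Condition (\ref{tight}) asks only that the dilatations be bounded in measure.

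\subsection*{On sharpness}
The counter example of \cite{lor1} is not injective and its Jacobian degenerates. One might therefore expect a positive answer to the Question, with little regularity, for deformations that are injective and preserve volume. This fails as soon as the exponent drops below $n$. By a \emph{smooth incompressible motion} we mean a family $(f_t)_{t\in[0,1]}$ of diffeomorphisms of $\R^n$, smooth in $(t,x)$, with $\det\na f_t=1$.

\begin{theorem}\label{T4}
Let $\Omega\subset\R^n$ be open and bounded, let $(f_t)$ be a smooth incompressible motion, and let $\ep>0$. There are measure preserving homeomorphisms $u_t$ of $\R^n$, $t\in[0,1]$, with the following properties.
\begin{itemize}
\item[(i)] $u_t=f_t$ outside $\Omega$, and $|u_t-f_t|\leq\ep$ everywhere.
\item[(ii)] The map $t\mapsto u_t$ is continuous into $C^0(\overline\Omega)$ and into $W^{1,p}(\Omega)$ for every $p<n$. Both $u_t$ and $u_t^{-1}$ are locally H\"older continuous with every exponent less than $1$.
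\item[(iii)] On an open set of full measure in $\Omega$ each $u_t$ is locally affine, $\det\na u_t=1$, and $\na u_t^T\na u_t$ is independent of $t$.
\end{itemize}
\end{theorem}

Let $\Omega$ be a ball, let $(f_t)$ be a flow supported in $\Omega$ with $f_1\neq f_0=\mathrm{Id}$, and let $\ep$ be small. Then $u_0$ and $u_1$ are different incompressible homeomorphisms with the same boundary values and the same metric tensor. So in Theorem \ref{T1}(iii) the exponent $n$ cannot be lowered in any dimension. For $n=3$ these deformations have finite neo-Hookean energy $\int_\Omega|\na u|^2dx$.

\subsection*{Connections with Stoilow factorization and open questions}
Conjecture 1 of \cite{lor1} proposes a version of the Question in which rotations are replaced by conformal matrices and rigid motions by M\"obius maps. Our method depends on an algebraic property of rotations that conformal matrices lack, and we prove no conformal analogue of Theorem \ref{T2}. Nor do we obtain a rate of convergence in Theorem \ref{T3}, or decide whether the gradients in Theorem \ref{T4} can lie in weak $L^n$.

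\section{Proof sketch}

\subsection{Sketch of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
Graphs of orthogonal matrices are the maximal null subspaces of the quadratic form
\[
q(x,y):=|x|^2-|y|^2 .
\]
They form two families, and it is classical that the parity of the dimension of an intersection depends only on the families involved \cite{chev}. In particular $\Gamma_R\cap\Gamma_Q$ contains a line whenever $R\in SO(n)$ and $Q$ belongs to
\[
\OI:=\{Q\in O(n):\det Q=(-1)^{n+1}\}.
\]
So for every $Q\in\OI$ the map
\[
\pi_Q(x,y):=y-Qx,
\]
whose kernel is $\Gamma_Q$, has zero Jacobian on $T$. The orientation of $T$ plays no part in this.

Slicing $T$ by $n-1$ components of $\pi_Q$ produces curves, and along them the remaining component is constant too. Hence through a typical point $z$ of $T$ there passes a curve lying both in $T$ and in $z+\Gamma_Q$. As $Q$ varies these curves sweep out a part of $T$ of positive mass, on which $q(\cdot-z)=0$. Differentiating this relation shows that this part lies in the tangent plane at $z$. Only countably many planes can carry positive mass. A generic $\pi_Q$ sends them to different hyperplanes, and this lets us separate their boundaries.

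Parts (i) and (ii) of Theorem \ref{T1} come from applying this to the images under $(u,v)$ of subdomains of $\Omega$. For (iii) we approximate the identity by a map that is locally a function of $u$. By the identity behind (ii), this map has a degree on each $E_L$ separately, and these degrees must add up to one. Theorem \ref{T3} follows because $\det(\na v-Q\na u)$ is weakly continuous.

\subsection{Sketch of Theorem \ref{T4}}
Shears of size $\lm$ make the body locally a stack of sheets, compressed in the transverse direction by a factor $\lm^{1-n}$. A sheet is a hypersurface, so its metric can be increased by corrugation, as in the work of Nash and Kuiper \cite{nash,kui}. We use this to make the metric of the sheets independent of $t$. The remaining discrepancy is a sliding of the sheets over one another. It has size $\lm^{1-n}$, so it can be concentrated on a fraction $\lm^{-n}$ of the volume by gradients of size $\lm$. Iterating gives convergence in $W^{1,p}$ for $p<n$.

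\section{Proof of Theorem \ref{T2}}

The set $\OI$ is a connected real analytic manifold, invariant under left and right multiplication by $SO(n)$. We give it the invariant probability measure $dQ$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] If $B\in SO(n)A$, then $\det(B-QA)=0$ for all $Q\in\OI$. The converse holds if the $2n\times n$ matrix with blocks $A,B$ has rank $n$.
\item[(b)] If $R\in SO(n)$, then $\rank(R-Q)=n-1$ for a.e.\ $Q\in\OI$. Moreover $\int_\OI|\cof(R-Q)\xi|\,dQ=c_n|\xi|$ for all $\xi\in\R^n$, where $c_n>0$.
\item[(c)] Distinct rigid planes $\Gamma,\Gamma'$ meet in dimension at most $n-2$. For a.e.\ $Q\in\OI$ the sets $\pi_Q(\Gamma)$ and $\pi_Q(\Gamma')$ are distinct hyperplanes.
\end{itemize}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L1}.}
(a) For $G\in\OI$ we have $\det(I-G)=\det(G^T-I)\det G=-\det(I-G)$. Taking $G=R^TQ$ gives $\det(R-Q)=0$ for $R\in SO(n)$, which proves the first claim.

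For the converse, multiply $A$ and $B$ on the right by an invertible matrix so that $A^TA+B^TB=I$ and $A^TA$ is diagonal. Both matrices then have orthogonal columns. After multiplying each on the left by a rotation we may assume $A=\mathrm{diag}(a_i)$ and $B=\mathrm{diag}(b_i)$, with $a_i^2+b_i^2=1$. Thus $\prod_i(b_i-s_ia_i)=0$ for all signs $s_i$ with $\prod_is_i=(-1)^{n+1}$. Each factor vanishes for at most one choice of $s_i$. If some factor vanished for neither choice, admissible signs could be chosen to make the product nonzero. So $b_i=\sigma_ia_i$ for some signs $\sigma_i$, and the choice $s_i=-\sigma_i$ cannot be admissible. This means $\prod_i\sigma_i=1$.

(b) For a unit vector $e$ the matrix $Q_e:=R(2e\otimes e-I)$ lies in $\OI$, and $R-Q_e$ has range $(Re)^\perp$. So the analytic function $Q\mapsto\cof(R-Q)$ is nonzero a.e. The substitution $Q\mapsto RQ$ shows that the integral does not depend on $R$. Conjugation by rotations then shows that it depends only on $|\xi|$.

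(c) The difference of two distinct rotations has rank at least two, which gives the first claim. Let $\Gamma=\Gamma_L$ and $\Gamma'=\Gamma_{L'}$, let $R=\na L$, and choose $x$ with $d:=L'(x)-L(x)\neq0$. If $\pi_Q(\Gamma)=\pi_Q(\Gamma')$, then $d$ is in the range of $R-Q$, so $\cof(R-Q)^Td=0$. This analytic condition fails for $Q=Q_e$ with $Re=d/|d|$. Hence it fails for a.e.\ $Q$. \qed

\subsection{Proof of Theorem \ref{T2} completed}
The restriction of $T$ to a small ball of generic radius is an integral current. The first two assertions are local, so in proving them we assume that $T$ is an integral current with compact support in $\R^{2n}$. Then $\mu_T=\theta\,\HI^n\res M$, where $\theta\geq1$ and $M$ is a $\sigma$-compact, countably rectifiable set of finite measure. We may assume that the tangent plane at each $z\in M$ is $\Gamma_{R(z)}$, with $R:M\to SO(n)$ Borel.

\medskip
\noindent\emph{Step 1.} For $\HI^n$-a.e.\ $z\in M$ and a.e.\ $Q\in\OI$,
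\begin{equation}\label{curve}
\HI^1\big(M\cap(z+\Gamma_Q)\big)>0 .
\end{equation}

\noindent\emph{Proof of Step 1.}
For compact $K$ the one dimensional Hausdorff content of $K\cap(z+\Gamma_Q)$ is upper semicontinuous in $(z,Q)$. So (\ref{curve}) defines a Borel set of pairs. By Lemma \ref{L1}(b) and Fubini's theorem it suffices to fix $Q$ and prove (\ref{curve}) for a.e.\ $z$ with $\rank(R(z)-Q)=n-1$.

Let $p_i:\R^{2n}\to\R^{n-1}$ be $\pi_Q$ with its $i$-th component deleted. Let $M_i$ be the set of $z\in M$ such that $p_i$ has rank $n-1$ on $\Gamma_{R(z)}$. Every point under consideration lies in some $M_i$. Since $\pi_Q$ has rank at most $n-1$ on $\Gamma_{R(z)}$,
\begin{equation}\label{kernel}
\Gamma_{R(z)}\cap\ker p_i\subset\ker\pi_Q\quad\text{for }z\in M_i .
\end{equation}
For a.e.\ $\zeta\in\R^{n-1}$ the slice $\langle T,p_i,\zeta\rangle$ is an integral $1$-current. Its mass measure is $\theta\,\HI^1\res(M_i\cap p_i^{-1}(\zeta))$, and its tangent line is a.e.\ the left side of (\ref{kernel}); see \cite[4.3.6, 4.3.8]{fed}. By \cite[4.2.25]{fed} the slice is a countable sum of simple rectifiable curves of positive length, whose mass measures add up to that of the slice. So these curves cover $\HI^1$-almost all of $M_i\cap p_i^{-1}(\zeta)$, and each lies in that set up to an $\HI^1$-null set. By (\ref{kernel}), $\pi_Q$ is constant on each curve.

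Therefore (\ref{curve}) holds for $\HI^1$-a.e.\ $z\in M_i\cap p_i^{-1}(\zeta)$. The coarea factor of $p_i$ is positive on $M_i$, so by the coarea formula (\ref{curve}) holds for $\HI^n$-a.e.\ $z\in M_i$.

\medskip
\noindent\emph{Step 2.} For $\HI^n$-a.e.\ $z\in M$ we have $\HI^n(\{z'\in M:q(z'-z)=0\})>0$.

\noindent\emph{Proof of Step 2.}
Let $\CI:=\{q=0\}\setminus\{0\}$ and $m:=\dim\OI$. The set
\[
\mathcal I:=\{(\xi,Q):Q\in\OI,\ \xi\in\Gamma_Q\setminus\{0\}\}
\]
is a manifold of dimension $m+n$. Its projection to $\CI$ is equivariant under $(0,\infty)\times SO(n)\times SO(n)$, which acts transitively on $\CI$. So this projection is a submersion, with fibres of dimension $m-n+1$.

Suppose $N:=(M-z)\cap\CI$ is $\HI^n$-null. Its preimage in $\mathcal I$ is locally a diffeomorphic copy of a subset of $N\times\R^{m-n+1}$, and so is $\HI^{m+1}$-null. Eilenberg's inequality \cite[2.10.25]{fed} for the projection $\mathcal I\to\OI$ now gives $\HI^1(N\cap\Gamma_Q)=0$ for a.e.\ $Q$. By Step 1 this happens only for a null set of $z$.

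\medskip
\noindent\emph{Step 3.} Countably many rigid planes cover almost all of $M$.

\noindent\emph{Proof of Step 3.}
Fix $z'=(x',y')$. At a.e.\ point $z=(x,y)$ of $M$ where the function $q(\cdot-z')$ vanishes, so does its tangential derivative. This means
\[
(x-x')\cdot\xi=(y-y')\cdot R(z)\xi\quad\text{for all }\xi\in\R^n,
\]
that is, $z'\in z+\Gamma_{R(z)}$. By Fubini's theorem the Borel set
\[
\{(z,z')\in M\times M: q(z-z')=0,\ z'\notin z+\Gamma_{R(z)}\}
\]
is null. Integrating in the other order and using Step 2, we find that for a.e.\ $z\in M$ the rigid plane $z+\Gamma_{R(z)}$ meets $M$ in positive measure. Distinct planes meet in null sets, so only countably many planes have this property.

\medskip
Call these planes $\Gamma_j=\Gamma_{L_j}$, and put $R_j=\na L_j$ and $T_j=T\res\Gamma_j$. Then $T=\sum_jT_j$, and there are integer valued $\theta_j\in L^1(\R^n)$ with $T_j(\omega)=\int\theta_j\,(\mathrm{Id},L_j)^*\omega$.

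\medskip
\noindent\emph{Step 4.} Each $\theta_j$ is in $BV(\R^n)$, and $\sum_j|D\theta_j|(\R^n)\leq C(n)\,\mu_{\partial T}(\R^{2n})$.

\noindent\emph{Proof of Step 4.}
By Lemma \ref{L1}(c), for a.e.\ $Q$ the sets $H_j:=\pi_Q(\Gamma_j)$ are distinct hyperplanes. Fix such a $Q$, and let
\[
\omega_i:=\pi_Q^*\big((-1)^{i-1}d\zeta_1\wedge\dots\wedge d\zeta_{i-1}\wedge d\zeta_{i+1}\wedge\dots\wedge d\zeta_n\big).
\]
The pullback by $\pi_Q$ of any $n$-form vanishes on the tangent planes of $T$. So for smooth functions $g$ on $\R^n$ and $\varphi$ on $\R^{2n}$,
\begin{equation}\label{firstint}
T\big((g\circ\pi_Q)\,d\varphi\wedge\omega_i\big)=\partial T\big((g\circ\pi_Q)\,\varphi\,\omega_i\big).
\end{equation}
For fixed $\varphi$ each side is the integral of $g$ against a finite signed measure. Hence (\ref{firstint}) holds for every bounded Borel function $g$.

Take $g$ to be the characteristic function of $G_j:=H_j\setminus\bigcup_{k\neq j}H_k$. The set $\pi_Q^{-1}(G_j)$ contains almost all of $\Gamma_j$ and misses every other $\Gamma_k$. If $\varphi$ depends only on $x$, the left side of (\ref{firstint}) is therefore $\int\theta_j\,(\cof(R_j-Q)\na\varphi)_i\,dx$. So the distribution $\cof(R_j-Q)D\theta_j$ is a measure, of total variation at most $C(n)\mu_{\partial T}(\pi_Q^{-1}(G_j))$. The $G_j$ are disjoint, so
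\begin{equation}\label{sumQ}
\sum_j\big|\cof(R_j-Q)D\theta_j\big|(\R^n)\leq C(n)\,\mu_{\partial T}(\R^{2n})\quad\text{for a.e.\ }Q .
\end{equation}
By Lemma \ref{L1}(b), the rows of the matrices $\cof(R_j-Q)$ span $\R^n$ as $Q$ runs through any set of full measure. Thus $\theta_j\in BV$. Integrating (\ref{sumQ}) over $Q$ and using Lemma \ref{L1}(b) again completes the step.

\medskip
By Step 4 the series $\partial T=\sum_j\partial T_j$ converges in mass. The measure $\mu_{\partial T_j}$ is concentrated on $\Gamma_j$. Since $\theta_j\in BV$ it vanishes on $\HI^{n-1}$-null sets, and so on every other rigid plane, by Lemma \ref{L1}(c). This proves (\ref{commute}) and the assertion about $\mu_{\partial T}$.

Finally return to a general $W$ and suppose $\partial T=0$. By (\ref{commute}) the multiplicity of $T\res\Gamma$ is constant on each component of $\Gamma\cap W$. Let $B_{2r}(z)\Subset W$. A component that has nonzero multiplicity and meets $B_r(z)$ has mass at least $c(n)r^n$ in $B_{2r}(z)$. So there are only finitely many such components. \qed

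\section{Proof of Theorem \ref{T1}}

Let $w:=(u,v):\Omega\to\R^{2n}$, and fix Borel representatives of $w$ and $\na w$. Note that $E_L=w^{-1}(\Gamma_L)$. We will use (\ref{same}) only in the weaker form
\begin{equation}\label{weak}
\na v\in SO(n)\na u\quad\text{a.e.\ on }D:=\{\rank\na w=n\}.
\end{equation}
Under (\ref{weak}), $D$ agrees with $\{\det\na u\neq0\}$ up to a null set. If $L\neq L'$, then $u$ maps $E_L\cap E_{L'}$ into a proper affine subspace, so
\begin{equation}\label{disjoint}
|D\cap E_L\cap E_{L'}|=0 .
\end{equation}

After discarding a null set from $D$, we may assume it is a countable union of sets on which $w$ is Lipschitz, so that the area formula holds on $D$. For open $G\Subset\Omega$ define
\[
T_G(\omega):=\int_Gw^*\omega=\int_{G\cap D}w^*\omega .
\]
By the area formula $T_G$ is an integer multiplicity rectifiable current of finite mass, and its tangent planes are graphs of rotations. If we orient these by the first factor, the multiplicity at $\HI^n$-a.e.\ $z$ is the sum of $\mathrm{sgn}\det\na u$ over $G\cap D\cap w^{-1}(z)$.

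\medskip
\noindent\emph{Step 1.} Let $L$ be a rigid motion and $\psi\in C_c^\infty(\Omega)$. Let $\omega$ be a smooth $(n-1)$-form on $\R^{2n}$ with $\omega$ and $d\omega$ bounded. Then
\begin{equation}\label{stokes}
\int_{E_L}\big(\psi\,w^*d\omega+d\psi\wedge w^*\omega\big)=0 .
\end{equation}

\noindent\emph{Proof of Step 1.}
By linearity and a cutoff we may assume that $\psi\geq0$ and that $\omega$ has compact support. Approximating $w$ in $W^{1,n}_{loc}$ by smooth maps gives
\[
\int_\Omega h(\psi)\,w^*d\omega=-\int_\Omega h'(\psi)\,d\psi\wedge w^*\omega
\]
for every smooth $h$ with $h(0)=0$. Put $G_s:=\{\psi>s\}$. By the coarea formula, for a.e.\ $s>0$ we have $\int_{\partial G_s}|\na w|^{n-1}d\HI^{n-1}<\infty$ and
\[
\partial T_{G_s}(\omega)=\int_{\partial G_s}w^*\omega .
\]
Using a countable dense set of forms, we can choose the exceptional set of $s$ independently of $\omega$. So $\partial T_{G_s}$ has finite mass and Theorem \ref{T2} applies to $T_{G_s}$. For $\Gamma=\Gamma_L$, formula (\ref{commute}) reads
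\[
\int_{G_s\cap E_L}w^*d\omega=\int_{\partial G_s\cap E_L}w^*\omega .
\]
Integrating in $s$ gives (\ref{stokes}).

\medskip
Taking for $\omega$ the constant forms on the first factor, we get $\int_{E_L}\cof\na u\,\na\psi\,dx=0$. This is (ii).

\medskip
\noindent\emph{Step 2.} We will show (i).

\noindent\emph{Proof of Step 2.}
Using radial functions $\psi$ above, we find a countable base of balls $B\Subset\Omega$ such that Theorem \ref{T2} applies to each $T_B$. Let $\Gamma_{L_1},\Gamma_{L_2},\dots$ be distinct rigid planes whose union carries all these currents.

By the area formula, for $\HI^n$-a.e.\ $z$ the set $D\cap w^{-1}(z)$ is locally finite in $\Omega$. Also, the preimage in $D$ of an $\HI^n$-null set is null. So a.e.\ $x\in D$ is the only point of $D\cap w^{-1}(w(x))$ in some ball $B$ of the base. The multiplicity of $T_B$ at $w(x)$ is then $\pm1$. Hence $w(x)\in\bigcup_j\Gamma_{L_j}$ for a.e.\ $x\in D$.

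\medskip
From now on $u$ and $v$ are continuous and $u$ is light. Fix a ball $B_r\Subset\Omega$.

\medskip
\noindent\emph{Step 3.} For every $\ep>0$ there is $g:\overline{B_r}\to\R^n$ with $|g(x)-x|\leq\ep$ for all $x$, such that near each point $g=\gamma\circ u$ for some $\gamma\in C_c^\infty(\R^n:\R^n)$.

\noindent\emph{Proof of Step 3.}
Let $y\in u(\overline{B_r})$. The set $\overline{B_r}\cap u^{-1}(y)$ is compact and totally disconnected, so it is covered by finitely many disjoint open sets of diameter less than $\ep$. By compactness the same sets cover $\overline{B_r}\cap u^{-1}(U)$ for some open ball $U$ around $y$.

Choose finitely many such balls $U_a$ covering $u(\overline{B_r})$, and nonnegative $\phi_a\in C_c^\infty(U_a)$ with $\sum_a\phi_a=1$ on $u(\overline{B_r})$. Write $\overline{B_r}\cap u^{-1}(U_a)$ as a finite disjoint union of nonempty relatively open sets $V_{ab}$ of diameter less than $\ep$. Pick $x_{ab}\in V_{ab}$ and set
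\[
g(x):=\sum_{a,b}\phi_a(u(x))\,\cha_{V_{ab}}(x)\,x_{ab}.
\]
This is a convex combination of points within $\ep$ of $x$. Given $x_0$ and $a$, either $x_0$ lies in one of the $V_{ab}$, or $\phi_a\circ u$ vanishes near $x_0$. So $g$ has the required local form.

\medskip
The map $g$ is continuous, lies in $W^{1,n}(B_r)$, and has $\det\na g=0$ a.e.\ outside $D$. It has degree one over the concentric ball $B_{r-\ep}$, so
\begin{equation}\label{degree}
\int_{B_r\cap D}\eta(g)\det\na g\,dx=\int\eta\,dy\quad\text{for all }\eta\in C_c^\infty(B_{r-\ep}).
\end{equation}
In particular $D$ meets every ball in positive measure.

\medskip
\noindent\emph{Step 4.} There is a rigid motion $L$ with $B_r\subset E_L$.

\noindent\emph{Proof of Step 4.}
Suppose not. We claim there is $\ep\in(0,r/2)$ such that every $E_L$ misses some ball of radius $2\ep$ contained in $B_r$. Otherwise there are rigid motions $L^k$ with $\dist(x,B_r\cap E_{L^k})\to0$ for every $x\in B_r$. These are bounded because $u$ and $v$ are bounded on $B_r$. By continuity, a subsequential limit $L$ has $v=L\circ u$ on $B_r$. This proves the claim.

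Take $g$ from Step 3 for this $\ep$. Let $\beta$ be a smooth $(n-1)$-form with compact support in $B_{r-\ep}$. Then $g^{-1}(\mathrm{spt}\,\beta)$ is a compact subset of $B_r$. Choose finitely many $\psi_l\in C_c^\infty(B_r)$ whose sum is $1$ near this set, such that $g=\gamma_l\circ u$ near the support of $\psi_l$. Apply (\ref{stokes}) with $\psi=\psi_l$ and $\omega=\gamma_l^*\beta$, a form on the first factor, and sum over $l$. This gives
\[
\int_{B_r\cap E_L}g^*d\beta=0 .
\]
So the distribution $\eta\mapsto\int_{B_r\cap E_L}\eta(g)\det\na g\,dx$ has zero gradient in $B_{r-\ep}$, and is a constant there. If $E_L$ misses $B_{2\ep}(a)\subset B_r$, this distribution vanishes on $B_\ep(a)$. So the constant is zero for every $L$. Summing over the $L_j$ of Step 2 and using (\ref{disjoint}), we contradict (\ref{degree}).

\medskip
Since $D$ meets every ball in positive measure, (\ref{disjoint}) shows that overlapping balls give the same $L$ in Step 4. As $\Omega$ is connected, (iii) follows. \qed

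\section{Proof of Theorem \ref{T3}}

We follow the pattern of the Young measure proof of Reshetnyak's theorem in \cite{kin}. Let $e_k:=\dist(\na v_k,SO(n)\na u_k)$. Both sequences of gradients are equi-integrable, so $e_k\to0$ in $L^1$. Fix a ball $U\Subset\Omega$. Pass to any subsequence along which $(\na u_k,\na v_k)$ generates a Young measure $(\nu_x)_{x\in U}$. For a.e.\ $x$ the measure $\nu_x$ is supported in the closed set
\[
\KI:=\{(A,B):B\in SO(n)A\}.
\]

\medskip
\noindent\emph{Step 1.} We have $v\in W^{1,n}(U)$, and for a.e.\ $x\in U$
\begin{equation}\label{minors}
\int\Phi\,d\nu_x=\Phi(\na u(x),\na v(x))
\end{equation}
for every linear combination $\Phi$ of $n\times n$ minors.

\noindent\emph{Proof of Step 1.}
Choose $\lm_k\to\infty$ with $\lm_k^{n-1}\|e_k\|_{L^1}$ bounded. By \cite[Proposition A.1]{fjm} there are $C\lm_k$-Lipschitz maps $\tilde v_k$ on $U$ with
\[
|\{\tilde v_k\neq v_k\}|\leq\frac C{\lm_k}\int_{\{|\na v_k|>\lm_k\}}|\na v_k|\,dx
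\leq\frac C{\lm_k}\int_U\big(e_k+\lm_k^{1-n}|\na u_k|^n\big)dx\leq C\lm_k^{-n}.
\]
Here we used $|\na v_k|\leq|\na u_k|+e_k$. Almost everywhere on $\{\tilde v_k=v_k\}$ we have $|\na\tilde v_k|^n\leq C(|\na u_k|^n+\lm_k^{n-1}e_k)$. So $(u_k,\tilde v_k)$ is bounded in $W^{1,n}(U)$, converges weakly to $(u,v)$, and its gradients generate $\nu$.

By the decomposition lemma \cite[Lemma 1.2]{fmp}, we can change a further subsequence on sets of vanishing measure so that the $n$-th powers of its gradients are equi-integrable. Now (\ref{minors}) follows from the weak continuity of minors.

\medskip
\noindent\emph{Step 2.} We will show $v=Ru+b$.

\noindent\emph{Proof of Step 2.}
Apply (\ref{minors}) to $\Phi(A,B)=\det(B-QA)$ with $Q\in\OI$. Both directions of Lemma \ref{L1}(a) then show that $(u,v)$ satisfies (\ref{weak}) in $U$, and hence in $\Omega$. If $\det\na u>0$ a.e., it follows that $\det\na v>0$ a.e., and both maps are continuous by \cite{vg}. Theorem \ref{T1}(iii) was proved under (\ref{weak}), so it gives the claim.

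\medskip
Now assume (\ref{tight}). Replacing $v_k$ by $R^Tv_k$, we may suppose $\na v=\na u$. The sets $\{|A|^n>\Lambda\det A\}$ are open. So by (\ref{tight}), for a.e.\ $x$ the measure $\nu_x$ is concentrated on pairs with $\det A>0$ or $A=0$. Take $\Phi(A,B)=\cof A:(A-B)$. For $R'\in SO(n)$,
\[
\Phi(A,R'A)=(n-\mathrm{tr}\,R')\det A=\tfrac12|R'-I|^2\det A .
\]
By (\ref{minors}) we have $\int\Phi\,d\nu_x=0$. Hence $\nu_x$ is concentrated on $\{A=B\}$, and $\na v_k-\na u_k\to0$ in measure on $U$. The ball and the subsequence were arbitrary, so equi-integrability gives convergence in $L^1(\Omega)$. \qed

\section{Counter examples below the exponent $n$}

In this section we prove Theorem \ref{T4}. Laminates that push an error towards infinity were introduced by Faraco \cite{far}, and were used to construct Sobolev homeomorphisms in \cite{fmo}.

A \emph{path} is a smooth map $t\mapsto A_t$ from $[0,1]$ to $SL(n)$. We write $\|A\|=\max_t\|A_t\|$, using the operator norm. A path is \emph{strain free} if $A_t^TA_t$ does not depend on $t$. A \emph{splitting} of $A$ is a representation
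\[
A=\mu Y+(1-\mu)Z,\qquad Y_t-Z_t=a_t\otimes\nu,
\]
where $Y$ and $Z$ are paths, and where $\mu\in(0,1)$ and the unit vector $\nu$ do not depend on $t$. Splitting repeatedly produces finitely many final paths, whose weights add up to one.

\begin{lemma}\label{L2}
There is $C_0=C_0(n)$ with the following property. Every path $A$ can, for every $\lm\geq2$, be split finitely many times so that all paths that occur have norm at most $C_0\lm\|A\|$, and the final paths that are not strain free have total weight at most $C_0\lm^{-n}$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L2}.}
Splitting $n-1$ times with equal weights, we reach the paths
\[
F_t=A_tP,\qquad P=I+\lm\sum_{i=1}^{n-1}\pm\, e_i\otimes e_{i+1}.
\]
We have $\|P\|\leq2\lm$, and the $(1,n)$ entry of $P^{-1}$ is $\pm\lm^{n-1}$. So for each $P$ there is a unit vector $e$ with
\begin{equation}\label{thin}
|F_te|\leq\lm^{1-n}\|A\|\quad\text{for all }t .
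\end{equation}
Fix $P$ and $e$. We use two operations on a path $F$ that satisfies (\ref{thin}).

\emph{Straightening.} Let $c_t$ be the orthogonal projection of $F_te$ onto the hyperplane $F_t(e^\perp)$, and let $\delta=\lm^{-n}$. Split
\[
F=(1-\delta)\,(F-c\otimes e)+\delta\Big(F+\frac{1-\delta}{\delta}\,c\otimes e\Big).
\]
The determinant is unchanged because $c_t\in F_t(e^\perp)$. The second path is declared final. By (\ref{thin}) its norm is at most $\|F\|+\lm\|A\|$. We continue with the first path. It agrees with $F$ on $e^\perp$, satisfies (\ref{thin}), and maps $e$ to a vector normal to the image of $e^\perp$.

\emph{Corrugation.} Suppose $N_t:=F_te/|F_te|$ is normal to $F_t(e^\perp)$. Given a unit vector $\xi\in e^\perp$ and a smooth function $s(t)$, split $F$ with equal weights into the paths $F_t\pm s(t)N_t\otimes\xi$. The determinant is unchanged because $F_t^{-1}N_t\perp\xi$, and the image of $e$ is unchanged. In both paths the quadratic form $\eta\mapsto|F_t\eta|^2$ on $e^\perp$ has increased by $s(t)^2(\xi\cdot\eta)^2$.

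Let $m=n(n-1)/2$. Choose unit vectors $\xi_1,\dots,\xi_m\in e^\perp$, an isometric copy of a fixed system in $\R^{n-1}$, such that the $(\xi_l\cdot\eta)^2$ form a basis of the quadratic forms on $e^\perp$. Write
\[
|A_tP\eta|^2=\sum_l\kappa_l(t)(\xi_l\cdot\eta)^2\quad\text{for }\eta\in e^\perp .
\]
Then $|\kappa_l|\leq\rho^2$ with $\rho=C(n)\lm\|A\|$. Put $s_l=(2\rho^2-\kappa_l)^{1/2}$. For $l=1,\dots,m$ in turn, straighten and then corrugate with $\xi_l$ and $s_l$. At the end straighten once more.

All norms are at most $C(n)\lm\|A\|$. The paths set aside during the straightenings have total weight at most $(m+1)\lm^{-n}$. For each remaining path $F$, the form $F_t^TF_t$ equals $2\rho^2\sum_l\xi_l\otimes\xi_l$ on $e^\perp$, has no mixed terms between $e$ and $e^\perp$, and has determinant one. So it does not depend on $t$. \qed

\medskip
A \emph{modification} of a smooth incompressible motion $(f_t)$ in an open set $U$ is a motion $g_t=f_t\circ\Phi_t$, where $(\Phi_t)$ is a smooth incompressible motion equal to the identity outside a compact subset of $U$. Step 1 below is a version of the pasting lemma for volume preserving maps, compare \cite{am}. Step 2 follows M\"uller and \v Sver\'ak \cite{ms}.

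\begin{lemma}\label{L3}
There is $C_1=C_1(n)\geq1$ with the following property. Let $U$ be open and bounded, let $(f_t)$ be a smooth incompressible motion with $\|\na f_t\|\leq M$ on $U$, and let $\lm\geq2$ and $\eta>0$. Then there is a modification $g_t=f_t\circ\Phi_t$ in $U$ with
\[
|\Phi_t-\mathrm{Id}|\leq\eta,\qquad\|\na g_t\|\leq C_1\lm M\ \text{ on }U .
\]
Moreover there is a finite union $V\subset U$ of open cubes, with $|U\setminus V|\leq C_1\lm^{-n}|U|$, on which $t\mapsto\na g_t(x)$ is strain free and locally independent of $x$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L3}.}
Let $\sigma>0$ be small. We use the fact that $\dv\Psi$ is divergence free whenever $\Psi$ is a skew symmetric matrix field.

\medskip
\noindent\emph{Step 1.} If $r$ is small enough, then in every ball $B_r(x_0)\subset U$ there is a modification with gradient of norm at most $2M$, whose gradient equals $\na f_t(x_0)$ on $B_{(1-3\sigma)r}(x_0)$.

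\noindent\emph{Proof of Step 1.}
Let $\ell_t$ be the affine approximation of $f_t$ at $x_0$. Write $h=\ell_t^{-1}\circ f_t$ in the coordinates $(x-x_0)/r$, suppressing $t$. Then $h(0)=0$, $\na h(0)=I$ and $\|h-\mathrm{Id}\|_{C^4(B_2)}=O(r)$, uniformly in $t$ and $x_0$. The maps $h^s(x)=h(sx)/s$ join the identity to $h$ through volume preserving embeddings. Their velocity field $X^s=\partial_sh^s\circ(h^s)^{-1}$ is divergence free on $B_1$ and is $O(r)$ in $C^2$. We have $X^s=\dv\Psi^s$, where
\[
\Psi^s(x)=\int_0^1\vartheta^{n-2}\big(X^s(\vartheta x)\otimes x-x\otimes X^s(\vartheta x)\big)d\vartheta .
\]
Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1-\sigma}$, and let $\tilde h$ be the time one map of $\dv(\chi\Psi^s)$. Then $\tilde h-\mathrm{Id}$ is $O(r)$ in $C^1$, and for small $r$ we have $\tilde h=h$ on $B_{1-2\sigma}$. In the original coordinates $f_t\circ\tilde h^{-1}$ is the required modification.

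\medskip
\noindent\emph{Step 2.} Suppose a motion has gradient $A_t$ throughout a ball $B$, and let $A=\mu Y+(1-\mu)Z$ be a splitting. There is a modification in $B$ whose gradient has norm at most $\max(\|Y\|,\|Z\|)+1$. Its gradient equals $Y$ and $Z$ on open sets, independent of $t$, of measure at least $(1-\sigma)\mu|B|$ and $(1-\sigma)(1-\mu)|B|$ respectively.

\noindent\emph{Proof of Step 2.}
Put $\tau_t=A_t^{-1}a_t$. Since the determinants agree, $\tau_t\cdot\nu=0$. Choose a smooth $1$-periodic function $H$ with $-\mu\leq H''\leq1-\mu$, such that $H''$ equals $1-\mu$ and $-\mu$ on intervals of length nearly $\mu$ and $1-\mu$. Choose $\chi\in C_c^\infty(B:[0,1])$ equal to $1$ on a slightly smaller concentric ball. Let $\Phi_t$ be the time one map of the field
\[
X=\dv\big(\chi\,k^{-2}H(k\,\nu\cdot x)\,(\tau_t\otimes\nu-\nu\otimes\tau_t)\big).
\]
As $k\to\infty$ we have $X=O(1/k)$ and $\na X=\chi H''(k\,\nu\cdot x)\,\tau_t\otimes\nu+O(1/k)$. Since $(\tau_t\otimes\nu)^2=0$, it follows that
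\[
\na\Phi_t=I+s\,\tau_t\otimes\nu+O(1/k)\quad\text{with }s=s(t,x)\in[-\mu,1-\mu].
\]
So $A_t\na\Phi_t$ is within $O(1/k)$ of the segment $[Y_t,Z_t]$. On a compact subset of the interior of $\{\chi=1\}$, for large $k$, we have exactly $\Phi_t(x)=x+k^{-1}H'(k\,\nu\cdot x)\tau_t$. This proves the step.

\medskip
Fill all but a fraction $\sigma$ of $U$ with finitely many disjoint small balls of diameter less than $\eta$, and apply Step 1 in each. In each inner ball, carry out the splittings of Lemma \ref{L2} one after another using Step 2. Before each splitting, fill all but a fraction $\sigma$ of the relevant open set with finitely many disjoint balls. All changes take place inside the original balls, so $|\Phi_t-\mathrm{Id}|\leq\eta$. The gradient bound holds because $M\geq1$. The number of successive splittings depends only on $n$. So for small $\sigma$ the gradient is locally constant and strain free on an open set of measure greater than $(1-(C_0+1)\lm^{-n})|U|$. Take for $V$ a sufficiently large finite union of cubes in this set. \qed

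\subsection{Proof of Theorem \ref{T4} completed}
Put $f^0_t=f_t$, $U_0=\Omega$ and $M_0=\sup_{t}\sup_\Omega\|\na f_t\|$. For $k\geq1$ apply Lemma \ref{L3} to $(f_t^{k-1})$ in $U_{k-1}$, with $\lm=k+1$ and with $\eta=\eta_k$ chosen below. Call the results $(f^k_t)$ and $V_k$, and put $U_k=U_{k-1}\setminus\overline{V_k}$. By induction,
\[
\|\na f^k_t\|\leq M_k:=C_1^k(k+1)!\,M_0\ \text{ on }\Omega,\qquad|U_k|\leq C_1^k((k+1)!)^{-n}|\Omega| .
\]
Hence for $1\leq p<n$, with $C$ independent of $k$ and $t$,
\[
\|\na f^k_t-\na f_t^{k-1}\|_{L^p}\leq2M_k|U_{k-1}|^{1/p}\leq C^k(k!)^{1-n/p},
\]
and the right side is summable.

The differences $f^k_t-f_t^{k-1}$ and $(f^k_t)^{-1}-(f_t^{k-1})^{-1}$ have Lipschitz constants at most $2M_k$ and $2M_k^{n-1}$. They tend to zero uniformly as $\eta_k\to0$. By interpolation we can choose $\eta_k$ so that both have norm at most $2^{-k}\ep$ in $C^{0,k/(k+1)}(\R^n)$.

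So $f^k_t$ and $(f^k_t)^{-1}$ converge, uniformly in $(t,x)$, to mutually inverse maps $u_t$ and $u_t^{-1}$. These preserve measure and satisfy (i) and (ii). On $V_k$ we have $u_t=f^k_t$, and $\bigcup_kV_k$ has full measure in $\Omega$. This gives (iii). \qed

\medskip
The smooth diffeomorphisms $f^k_0$ and $f^k_1$ also show that in Theorem \ref{T3} weak convergence of $(u_k)$ in $W^{1,n}$ cannot be replaced by strong convergence in every $W^{1,p}$ with $p<n$.

\section{On the sharpness of the other hypotheses of Theorem \ref{T1}}

Equality of the Jacobians cannot be omitted, as the maps $u(x)=x$ and $v(x)=(|x_1|,x_2,\dots,x_n)$ show. The following variant of Example 1 of \cite{lor1} shows that lightness cannot be omitted from (iii), and that infinitely many rigid motions may be needed in (i), even locally.

Let $Z\subset(-1,1)$ be a nonempty compact null set, and let $a(s)=\dist(s,Z)$. Let $\vartheta$ be a real function that is locally constant outside $Z$. Identify the first two coordinates of the target with $\mathbb C$, and on $(-1,1)^n$ define
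\begin{align*}
u(x)&=\big(x_1+i\,a(x_1)x_2,\ x_3,\dots,x_n\big),\\
v(x)&=\Big(\int_0^{x_1}e^{i\vartheta(s)}ds+i\,e^{i\vartheta(x_1)}a(x_1)x_2,\ x_3,\dots,x_n\Big).
\end{align*}
Both maps are Lipschitz and have positive Jacobian a.e. Almost everywhere $\na v$ is obtained from $\na u$ by the rotation through the angle $\vartheta(x_1)$, and this angle can be chosen freely on each component of the complement of $Z$. Every nonempty fibre of $u$ is a point or a segment. So in (iii) zero dimensional fibres cannot be replaced by fibres of dimension at most one.

\begin{thebibliography}{99}

\bibitem{alex} H. Alexander. Holomorphic chains and the support hypothesis conjecture. J. Amer. Math. Soc. 10 (1997), 123--138.

\bibitem{am} A. Arbieto, C. Matheus. A pasting lemma and some applications for conservative systems. Ergodic Theory Dynam. Systems 27 (2007), 1399--1417.

\bibitem{cgp} A. Chambolle, A. Giacomini, M. Ponsiglione. Piecewise rigidity. J. Funct. Anal. 244 (2007), 134--153.

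\bibitem{chev} C. Chevalley. The algebraic theory of spinors. Columbia University Press, 1954.

\bibitem{cm} P. G. Ciarlet, C. Mardare. Continuity of a deformation in $H^1$ as a function of its Cauchy--Green tensor in $L^1$. J. Nonlinear Sci. 14 (2004), 415--427.

\bibitem{dmp} B. Dacorogna, P. Marcellini, E. Paolini. Lipschitz-continuous local isometric immersions: rigid maps and origami. J. Math. Pures Appl. 90 (2008), 66--81.

\bibitem{far} D. Faraco. Milton's conjecture on the regularity of solutions to isotropic equations. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\bibitem{fmo} D. Faraco, C. Mora-Corral, M. Oliva. Sobolev homeomorphisms with gradients of low rank via laminates. Adv. Calc. Var. 11 (2018), 111--138.

\bibitem{fed} H. Federer. Geometric measure theory. Springer, 1969.

\bibitem{fmp} I. Fonseca, S. M\"uller, P. Pedregal. Analysis of concentration and oscillation effects generated by gradients. SIAM J. Math. Anal. 29 (1998), 736--756.

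\bibitem{fjm} G. Friesecke, R. D. James, S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{gi} F. W. Gehring, T. Iwaniec. The limit of mappings with finite distortion. Ann. Acad. Sci. Fenn. Math. 24 (1999), 253--264.

\bibitem{hs} R. Harvey, B. Shiffman. A characterization of holomorphic chains. Ann. of Math. 99 (1974), 553--587.

\bibitem{is} T. Iwaniec, V. \v Sver\'ak. On mappings with integrable dilatation. Proc. Amer. Math. Soc. 118 (1993), 181--188.

\bibitem{kin} D. Kinderlehrer. Remarks about equilibrium configurations of crystals. In: Material instabilities in continuum mechanics, Oxford University Press, 1988.

\bibitem{king} J. R. King. The currents defined by analytic varieties. Acta Math. 127 (1971), 185--220.

\bibitem{km} P. Koskela, J. Mal\'y. Mappings of finite distortion: the zero set of the Jacobian. J. Eur. Math. Soc. 5 (2003), 95--105.

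\bibitem{kui} N. H. Kuiper. On $C^1$-isometric imbeddings I, II. Indag. Math. 17 (1955), 545--556, 683--689.

\bibitem{lor1} A. Lorent. On functions whose symmetric part of gradient agree and a generalization of Reshetnyak's compactness theorem. arXiv:1105.3993.

\bibitem{lor2} A. Lorent. A generalized Stoilow decomposition for pairs of mappings of integrable dilatation. arXiv:1211.2884.

\bibitem{lor3} A. Lorent. Rigidity of pairs of quasiregular mappings whose symmetric part of gradient are close. arXiv:1312.0339.

\bibitem{ms} S. M\"uller, V. \v Sver\'ak. Convex integration with constraints and applications to phase transitions and partial differential equations. J. Eur. Math. Soc. 1 (1999), 393--422.

\bibitem{nash} J. Nash. $C^1$ isometric imbeddings. Ann. of Math. 60 (1954), 383--396.

\bibitem{res} Yu. G. Reshetnyak. On the stability of conformal mappings in multidimensional spaces. Siberian Math. J. 8 (1967), 69--85.

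\bibitem{vm} E. Villamor, J. J. Manfredi. An extension of Reshetnyak's theorem. Indiana Univ. Math. J. 47 (1998), 1131--1145.

\bibitem{vg} S. K. Vodop'yanov, V. M. Gol'dshtein. Quasiconformal mappings and spaces of functions with generalized first derivatives. Siberian Math. J. 17 (1976), 399--411.

\end{thebibliography}
\end{document}
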